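\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,booktabs}
\usepackage[colorlinks]{hyperref}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\newtheorem{setup}[thm]{Setup}
\newtheorem{notation}[thm]{Notation}
\newtheorem{example}[thm]{Example}
\newtheorem{remark}[thm]{Remark}
\newtheorem*{question}{Question}
\numberwithin{equation}{section}

\newcommand{\cO}{\mathcal{O}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\Aff}{\mathbb{A}}
\newcommand{\m}{\mathfrak{m}}
\DeclareMathOperator{\Tot}{Tot}
\DeclareMathOperator{\Res}{Res}
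\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Sym}{Sym}

\begin{document}
\title{Rational Curves that Neither Move nor Contract}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $C$ be a smooth rational curve in a smooth complex $3$-fold $X$, with normal bundle $\cO(a)\oplus\cO(-b)$ where $a\geq -b$. When $K_X\cdot C=0$, it is known that either $C$ contracts or some multiple of $C$ moves. We show that this alternative holds for all curves with a given normal bundle precisely when $a\leq 0$ or $K_X\cdot C\leq 0$. For each remaining normal bundle with $b>2a$, which is the range where contraction is possible at all, we give an explicit curve in a smooth projective rational $3$-fold such that no multiple moves, and every formal function along the curve is constant. The first example is a $(1,-4)$-curve.
\end{abstract}

\maketitle
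\tableofcontents

\section{Introduction}

Consider a curve $C\cong\PP^1$ in a smooth complex $3$-fold $X$, and write its normal bundle as $\cO(a)\oplus\cO(-b)$ with $a\geq -b$, so that $K_X\cdot C=b-a-2$. We call $C$ an $(a,-b)$-curve. Unlike for surfaces, the normal bundle does not decide whether $C$ can be contracted to a point. There is one visible obstruction to contraction, namely that the cycle $nC$ may move for some $n\geq 1$, and this paper is concerned with whether there are any others.

\begin{question}
For which $(a,b)$ is it true that every $(a,-b)$-curve either contracts, or has a multiple which moves?
\end{question}

For curves with $K_X\cdot C=0$ the alternative holds, by work of Reid \cite{Reid} and Jim\'enez \cite{Jimenez}. The techniques of \cite{Jimenez} remain central: they supply the contractions in the recent classification of smooth $3$-fold flops, as surveyed in \cite{Wemyss}. We show that, as soon as $K_X\cdot C$ is positive and the normal bundle has a positive summand, the alternative fails.

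\subsection{Summary of Results}
Precise definitions are given in \ref{def move}. A contractible curve with $a\geq 1$ must satisfy $b>2a$, by Nakayama \cite{Nakayama} (see also \cite{Ando}), so this is the range where the question has most content. Here our examples are algebraic, and are given by two equations.

\begin{thm}[=\ref{main projective}]\label{intro projective}
Suppose that $a\geq1$, $b>2a$ and $b\geq a+3$. Then there is a smooth projective rational $3$-fold, defined over $\QQ$, containing an $(a,-b)$-curve $C$ such that
\begin{enumerate}
\item no multiple of $C$ moves, and
\item every function on the formal completion along $C$ is constant.
\end{enumerate}
In particular $C$ does not contract, even analytically.
\end{thm}

Taking $a=1$ shows that every positive value of $K_X\cdot C$ occurs. A separate transcendental construction deals with $b\leq 2a$, and together these answer the question.

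\begin{thm}[=\ref{classification}]\label{intro classification}
For integers $a\geq -b$, the following are equivalent.
\begin{enumerate}
\item Every $(a,-b)$-curve in a smooth complex $3$-fold either contracts, or has a multiple which moves.
\item Either $a\leq 0$, or $b\leq a+2$.
\end{enumerate}
\end{thm}

The implication (2)$\Rightarrow$(1) is assembled from known results, and the new statement is (1)$\Rightarrow$(2). In the range $a+3\leq b\leq 2a$ our examples are only complex analytic, and we do not decide whether projective ones exist there.

\subsection{Comparison with Earlier Criteria}
The following table places \ref{intro classification} amongst what was previously known.
\[
\begin{tabular}{lll}
\toprule
{\bf Hypothesis}&{\bf Conclusion}&{\bf Source}\\
\midrule
$K_X\cdot C<0$& $C$ moves& Riemann--Roch\\
$a<0$& $C$ contracts& \cite{Grauert}\\
$a=0$& $C$ moves or contracts& method of \cite{Reid}\\
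$K_X\cdot C=0$& a multiple moves, or $C$ contracts& \cite{Reid,Jimenez}\\
\midrule
$a\geq 1$, $K_X\cdot C>0$& neither, in general& \ref{main projective}, \ref{main analytic}\\
\bottomrule
\end{tabular}
\]
That a contractible curve can have $a\geq 1$ goes back to Laufer \cite{Laufer}, and the need to consider multiples already appears in Clemens' study of $(2,-4)$-curves \cite{Clemens}. Criteria for reducible curves of canonical degree zero are given in \cite{Zerger}.

For curves of positive genus, failure of the alternative is classical even on surfaces. The normal bundle can be non-torsion of degree zero, or it can be trivial whilst the curve is held in place by a class in $H^1(\cO)$, as in Ueda's theory \cite{Ueda}. Neither mechanism is available on $\PP^1$. Our method is to realise $C$ as the support of a multiple fibre in a two-parameter family of curves of positive genus, and then to alter the gluing so that an obstruction of Ueda's type appears on every other fibre at once. The inequality $K_X\cdot C>0$ is exactly what is needed for the obstruction to survive on the singular fibres.

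\subsection{Structure of the Paper}
In \S\ref{sec prelim} we fix definitions, collect the positive results, and prove two lemmas on families and residues. The algebraic $3$-folds are constructed in \S\ref{sec construction}, and \S\ref{sec obstruction} proves \ref{intro projective}. The normal bundles with $b\leq 2a$ are treated in \S\ref{sec remaining}, which completes the proof of \ref{intro classification}. Finally \S\ref{sec examples} writes out the smallest cases, and explains where the construction stops working.

\subsection{Conventions}
We work over $\CC$, and $\Delta$ denotes a small disc with coordinate $t$. We fix a coordinate $z$ on $\Aff^1\subset\PP^1$, and trivialise each $\cO(d)$ over $\Aff^1$ in the usual way. Thus a polynomial of degree at most $d$ is a section of $\cO(d)$, and when it is so regarded its divisor has degree $d$ and may contain $\infty$. Pullbacks of $\cO(d)$ to spaces over $\PP^1$ are again written $\cO(d)$. The fibre coordinate on the total space $\Tot\cO(d)$ is then a section of $\cO(d)$. The ideal sheaf of $C$ is $\cI$, and $\widehat{X}$ is the formal completion of $X$ along $C$.

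\section{Moving and Contracting}\label{sec prelim}

This section contains the background needed later. Only \S\ref{sec lemmas} is used in the proof of \ref{intro projective}.

\subsection{Definitions and Known Cases}

\begin{defin}\label{def move}
Let $C$ be a smooth compact connected curve in a complex manifold $X$.
\begin{enumerate}
\item $C$ \emph{contracts} if there is a neighbourhood $U$ of $C$, and a proper map from $U$ onto a normal complex space which sends $C$ to a point and is an isomorphism elsewhere.
\item \emph{A multiple of $C$ moves} if there is a reduced irreducible surface $Z\subset X\times\Delta$, proper and surjective over $\Delta$, such that the fibre $Z_0$ is supported on $C$, and $Z\neq C\times\Delta$.
\end{enumerate}
\end{defin}

Condition (2) says that some cycle $nC$ is not an isolated point of the space of compact $1$-cycles. No restriction is placed on the scheme structure of $Z_0$.

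\begin{prop}\label{positive}
If $a\leq 0$ or $b\leq a+2$, then every $(a,-b)$-curve either contracts, or has a multiple which moves.
\end{prop}
\begin{proof}
If $b<a+2$, the deformation space of $C$ has dimension at least $\chi(N_{C/X})=a-b+2>0$. If $b=a+2$, the statement is the theorem of Jim\'enez \cite{Jimenez}: a smooth rational curve of canonical degree zero in a smooth $3$-fold contracts, unless some multiple of it deforms.

For the other cases we use Grauert's criterion \cite[\S3]{Grauert}, which asserts that $C$ contracts if there is a coherent ideal $\cJ$ with zero set $C$ such that $\cJ/\cI\cJ$ is an ample bundle on $C$. When $a<0$, take $\cJ=\cI$.

When $a=0$ and $b>0$, we repeat the argument given for $b=2$ in \cite[\S5]{Reid}. Let $\cJ_2$ be the kernel of $\cI\to\cI/\cI^2\to\cO_C$. Suppose that $\cJ_k\subseteq\cJ_2$ is locally of the form $(x^k,y)$, where $\cI=(x,y)$. There is an exact sequence
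\[
0\to\cO_C\to\cJ_k/\cI\cJ_k\to\cO_C(b)\to 0,
\]
in which the subbundle is generated by $x^k$. If this does not split, then the middle term is ample, and $C$ contracts. If it splits, the kernel $\cJ_{k+1}$ of a retraction $\cJ_k\to\cO_C$ is locally $(x^{k+1},y-gx^k)$ for some function $g$, and we continue. If the process never ends, the $\cJ_k$ define a smooth formal surface in which $C$ has trivial normal bundle. Then $C$ has a non-trivial formal deformation, so its deformation space has positive dimension.
\end{proof}

\subsection{Two Lemmas}\label{sec lemmas}
The first lemma replaces a moving multiple by a family with reduced central fibre. Its purpose is the last assertion.

\begin{lemma}\label{good model}
Suppose that a multiple of $C$ moves, and let $U$ be a neighbourhood of $C$. Then there is a normal surface $S$, a proper flat map $t\colon S\to\Delta$ whose central fibre $S_0$ is reduced and connected, and a map $S\to U$ whose image is not contained in $C$, which restricts to a finite map $S_0\to C$. These properties persist under base change by $t\mapsto t^e$. For any such $S$, multiplication by $t$ is injective on $H^1(S,\cO_S)$.
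\end{lemma}
\begin{proof}
Normalise $Z$, make a base change whose order is divisible by the multiplicities of all components of the central fibre, and normalise again. The central fibre is now generically reduced. It is a Cartier divisor in a normal surface, so it is reduced. Shrink $\Delta$ so that the image lies in $U$, and so that each connected component has connected central fibre, and let $S$ be one of these components.

A further base change is finite and flat over $S$, hence Cohen--Macaulay. It is \'etale over $S$ away from $S_0$, and smooth at general points of $S_0$, so it is normal, with the same central fibre. Lastly, since $H^0(S_0,\cO_{S_0})=\CC$, the map $H^0(\cO_S)\to H^0(\cO_{S_0})$ is surjective. The final statement thus follows from the sequence $0\to\cO_S\xrightarrow{t}\cO_S\to\cO_{S_0}\to 0$.
\end{proof}

\begin{notation}\label{pairing}
Cover $\PP^1$ by $U_0:=\Aff^1$ and $U_1:=\PP^1\setminus\{0,1\}$, and set $U_{01}:=U_0\cap U_1$. For $\gamma\in H^0(U_{01},\cO(-d))$ and $G\in H^0(\PP^1,\cO(d-2))$, put
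\[
\langle\gamma,G\rangle:=\Res_{z=0}(\gamma G\,dz)+\Res_{z=1}(\gamma G\,dz).
\]
This is zero if $\gamma$ extends over $U_0$, and by the residue theorem it is also zero if $\gamma$ extends over $U_1$. Hence it vanishes on \v{C}ech coboundaries.
\end{notation}

The second lemma detects non-zero cohomology classes on covers of $\PP^1$, uniformly in the degree of the cover.

\begin{lemma}\label{residue lemma}
Let $\pi\colon\Gamma\to\PP^1$ be a finite map from a smooth compact connected curve, and let $\vartheta$ be a non-zero section of $\cO(d)$ on $\Gamma$ such that $\dv\vartheta=\pi^*\Theta$ for a $\QQ$-divisor $\Theta$ on $\PP^1$. Let $\gamma\in H^0(U_{01},\cO(-d))$, and suppose that the cocycle $\gamma\vartheta$ has class zero in $H^1(\Gamma,\cO_\Gamma)$. Then $\langle\gamma,G\rangle=0$ for every $G\in H^0(\PP^1,\cO(d-2))$ with $\dv G\geq\lfloor\Theta\rfloor$.
\end{lemma}
\begin{proof}
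Since $G\,dz$ is a section of $\omega_{\PP^1}(d)$, the quotient $\omega:=\pi^*(G\,dz)/\vartheta$ is a meromorphic $1$-form on $\Gamma$. At a point of ramification index $e$ above $w\in\PP^1$, its order is
\[
e(\ord_wG-\ord_w\Theta)+e-1.
\]
This integer exceeds $-1$, because $\ord_wG>\ord_w\Theta-1$. Thus $\omega$ is holomorphic. As $\gamma\vartheta$ is a coboundary, the argument in \ref{pairing} shows that the residues of $\gamma\vartheta\omega$ above $0$ and $1$ sum to zero. But $\gamma\vartheta\omega=\pi^*(\gamma G\,dz)$, so this sum equals $\deg(\pi)\langle\gamma,G\rangle$.
\end{proof}

\section{Construction of the $3$-folds}\label{sec construction}

In this section we define the $3$-folds of \ref{intro projective}, compute the normal bundle, and describe a filtration which controls both functions and curves near $C$.

\subsection{Setup}
The following will be in force throughout \S\ref{sec construction} and \S\ref{sec obstruction}.

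\begin{setup}\label{setup}
Fix $a\geq 1$ and $b>2a$ with $b\geq a+3$, and set
\[
m:=b-2a+1,\qquad n:=a+2m-1,\qquad q:=z(z-1).
\]
The assumptions say that $m\geq 2$ and $a+m\geq 4$. Choose $p_1,p_2\in H^0(\PP^1,\cO(m))$ with no common zero, and a polynomial $h$ of degree exactly $2a-1$, such that the map $\psi:=(p_1:p_2)\colon\PP^1\to\PP^1$ satisfies the following.
\begin{enumerate}
\item\label{setup 1} Every fibre of $\psi$ has at least $m-1$ points, and $\psi(0)\neq\psi(1)$.
\item\label{setup 2} The zeros of $h$ are simple, and are not zeros of $p_1q$. Their images under $\psi$ are distinct, and are not branch points.
\end{enumerate}
\end{setup}

A general rational function of degree $m$ is simply branched, so \eqref{setup 1} holds for general $p_1,p_2$, and then \eqref{setup 2} holds for general $h$. In particular the coefficients can be taken in $\QQ$.

Let $x,u,s'_1,s'_2$ be the fibre coordinates on $\Tot(\cO(a)\oplus\cO(1)\oplus\cO^{\oplus 2})$. We regard $h$ and $q$ as sections of $\cO(2a-1)$ and $\cO(2a)$ respectively, and write
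\[
\theta:=xu^{2m-1},
\]
which is a section of $\cO(n)$. Over $U_1$, let $X_1$ be the subscheme of this total space given by
\begin{equation}\label{chart1}
u^m=p_1s'_1+p_2s'_2,\qquad x^2=hu+qs'_2.
\end{equation}
Over $U_0$, let $X_0$ be the subscheme of $U_0\times\Aff^4$, with coordinates $x,u,s_1,s_2$, given by
\begin{equation}\label{chart0}
u^m=p_1s_1+p_2s_2,\qquad x^2=hu+qs_2+p_1\theta.
\end{equation}
Writing $s=(s_1,s_2)$ and $s'=(s'_1,s'_2)$, over $U_{01}$ the substitution
\begin{equation}\label{gluing}
s'=s+\gamma\theta,\qquad\text{where}\quad\gamma:=\frac{v}{q}\quad\text{and}\quad v:=(-p_2,p_1),
\end{equation}
transforms \eqref{chart1} into \eqref{chart0}.

\begin{defin}\label{def X}
Let $X$ be the scheme obtained by gluing $X_0$ and $X_1$ along \eqref{gluing}, and let $C\subset X$ be the section of $X\to\PP^1$ on which all fibre coordinates vanish.
\end{defin}

The morphism $X\to\PP^1$ is affine and of finite type, so $X$ is quasi-projective.

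\begin{lemma}\label{normal bundle}
With the setup in \ref{setup}, $X$ is smooth of dimension three along $C$, and $C$ is an $(a,-b)$-curve. Some Zariski neighbourhood of $C$ embeds as an open subset of a smooth projective rational $3$-fold.
\end{lemma}
\begin{proof}
Since $\theta\in\cI^2$, the coordinates $s$ and $s'$ agree to first order along $C$. In both charts the linear parts of the equations do not involve $x$, and in the other three coordinates they are given by
\[
\begin{pmatrix}0&p_1&p_2\\ h&0&q\end{pmatrix}\colon\ \cO(1)\oplus\cO^{\oplus2}\to\cO(m)\oplus\cO(2a).
\]
This has rank two where $h\neq 0$, since $p_1$ and $p_2$ have no common zero. It has rank two where $h=0$, since there $p_1q\neq 0$. Thus $X$ is smooth of dimension three along $C$, and the normal bundle is the sum of $\cO(a)$ and the kernel of the above map, which has degree $1-m-2a=-b$.

Away from the zeros of $p_1q$, the equations \eqref{chart0} can be solved for $s$ in terms of $z,x,u$. Hence the connected component of the smooth locus which contains $C$ is rational. Take a projective closure of this component, and resolve its singularities.
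\end{proof}

\subsection{The Weight Filtration}
Give $x$ weight $1$, give $u$ weight $2$, and give each $s_i$ and $s'_i$ weight $2m$. On each chart, let $\cF^\nu$ be the ideal generated by all monomials of weight at least $\nu$. Since $\theta$ has weight $4m-1>2m$, by \eqref{gluing} these ideals glue, and $s_i\equiv s'_i$ modulo $\cF^{2m+1}$. Furthermore $\cF^1=\cI$ and $\cF^{2m\nu}\subseteq\cI^\nu\subseteq\cF^\nu$, so the filtration defines the $\cI$-adic topology.

\begin{notation}
Write $P_s:=p_1s_1+p_2s_2$, where $s$ is either a pair of variables or a point of $\CC^2$. Write $\CC[s]_k$ for the homogeneous polynomials of degree $k$ in $s_1,s_2$.
\end{notation}

\begin{lemma}\label{graded}
The sheaf of algebras $\bigoplus_\nu\cF^\nu/\cF^{\nu+1}$ is generated over $\cO_C$ by $x,u,s_1,s_2$, with relations $u^m=P_s$ and $x^2=hu$. If $\nu=2mk+2j+i$, where $0\leq j<m$ and $i\in\{0,1\}$, then multiplication by $x^iu^j$ gives an isomorphism
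\[
\cO_C(-ia-j)\otimes\CC[s]_k\xrightarrow{\sim}\cF^\nu/\cF^{\nu+1}.
\]
In particular $H^0(\cF^\nu/\cF^{\nu+1})=0$ unless $2m$ divides $\nu$.
\end{lemma}
\begin{proof}
As $m\geq 2$, in both charts the parts of lowest weight of the two equations are $u^m-P_s$ and $x^2-hu$. These form a regular sequence, so they generate the ideal of all lowest weight parts of relations. The quotient is locally free over $\cO_C[s_1,s_2]$ on the monomials $x^iu^j$, whose weights are $0,1,\hdots,2m-1$. The last statement holds since $a\geq 1$.
\end{proof}

\subsection{The Residue Calculation}
The two components of $\gamma$ are sections of $\cO(-n)$ over $U_{01}$. Applying \ref{pairing} to each of them gives
\begin{equation}\label{residues}
\langle\gamma,G\rangle=G(1)\,v(1)-G(0)\,v(0)\in\CC^2.
\end{equation}
Since $\psi(0)\neq\psi(1)$, the vectors $v(0)$ and $v(1)$ are a basis of $\CC^2$. The next result is where the positivity of $K_X\cdot C=a+m-3$ enters.

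\begin{lemma}\label{test form}
For $s\in\CC^2\setminus\{0\}$, consider the $\QQ$-divisor
\[
\Theta_s:=\tfrac12\dv h+\left(2-\tfrac1{2m}\right)\dv P_s.
\]
Then there exists $G\in H^0(\PP^1,\cO(n-2))$ with $\dv G\geq\lfloor\Theta_s\rfloor$ and $\langle\gamma,G\rangle\neq 0$.
\end{lemma}
\begin{proof}
The divisor of $P_s$ is a fibre of $\psi$. By \ref{setup}, with at most one exception its points have multiplicity one and are not zeros of $h$. At such points $\lfloor\Theta_s\rfloor$ has coefficient $1$, whilst away from the fibre it has coefficient $0$. The exceptional point, if there is one, is of one of two kinds.
\begin{itemize}
\item It is a double zero of $P_s$ where $h\neq 0$. The coefficient is $\lfloor 4-\frac1m\rfloor=3$.
\item It is a simple zero of both $P_s$ and $h$. The coefficient is $\lfloor\frac52-\frac1{2m}\rfloor=2$.
\end{itemize}
In every case $\lfloor\Theta_s\rfloor\leq\dv P_s+w$ for some zero $w$ of $P_s$.

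Let $\ell$ be a non-zero section of $\cO(1)$ vanishing at $w$, and set $G:=P_s\ell$. Since $n-2-(m+1)=a+m-4\geq0$, we may regard $G$ as a section of $\cO(n-2)$, and then $\dv G\geq\lfloor\Theta_s\rfloor$. All zeros of $G$ in $\Aff^1$ lie in a single fibre of $\psi$, so $G(0)$ and $G(1)$ are not both zero. The result follows from \eqref{residues}.
\end{proof}

\section{Obstructions to Moving and to Contracting}\label{sec obstruction}

If the terms involving $\theta$ were omitted from \S\ref{sec construction}, then $s$ would define a map to $\Aff^2$ having a multiple of $C$ as a fibre. We now show that the cocycle $\gamma\theta$ destroys all nearby families of curves, and all functions.

\subsection{Multiples Do Not Move}

\begin{thm}\label{no moving}
With $X$ as in \ref{def X}, no multiple of $C$ moves.
\end{thm}
\begin{proof}
Suppose otherwise, and take $S\to X$ as in \ref{good model}. We pull back $x$ and $u$ to $S$, and pull back $s$ and $s'$ to the preimages of $U_0$ and $U_1$. Every component $D$ of $S_0$ surjects onto $C$, so it meets both preimages, and $\ord_Dt=1$. Set
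\[
\rho:=\min_{D,\,i}\left\{\ord_Dx,\ \ \frac{\ord_Du}{2},\ \ \frac{\ord_Ds_i}{2m},\ \ \frac{\ord_Ds'_i}{2m}\right\}.
\]
Then $\rho>0$ since $S_0$ maps to $C$, and $\rho<\infty$ since $S$ does not. After a base change we may assume that $\rho$ is an integer. Put $\tau:=t^\rho$. Since $S$ is normal, the quotients
\[
\bar x:=\frac{x}{\tau},\qquad\bar u:=\frac{u}{\tau^2},\qquad\bar s:=\frac{s}{\tau^{2m}},\qquad\bar s':=\frac{s'}{\tau^{2m}}
\]
are holomorphic, and by the choice of $\rho$ they do not all vanish identically on $S_0$. Writing $\bar\theta:=\bar x\bar u^{2m-1}$, the gluing \eqref{gluing} becomes
\begin{equation}\label{rescaled}
\bar s'-\bar s=\tau^{2m-1}\gamma\bar\theta.
\end{equation}

We first restrict to $S_0$. There $\bar s$ and $\bar s'$ glue, and since $S_0$ is compact, reduced and connected, they are equal to a constant $\sigma\in\CC^2$. Now divide the equations \eqref{chart1} and \eqref{chart0} by $\tau^{2m}$ and $\tau^2$, as appropriate. The terms involving $q$ and $\theta$ acquire factors $\tau^{2m-2}$ and $\tau^{4m-3}$ respectively, so
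\begin{equation}\label{limit curve}
\bar u^m=P_\sigma\quad\text{and}\quad\bar x^2=h\bar u\quad\text{on }S_0.
\end{equation}
If $\sigma=0$, then $\bar u$ and $\bar x$ also vanish on $S_0$, which we have excluded. Hence $\sigma\neq 0$.

We next use \eqref{rescaled} on the whole of $S$. It shows that the class of the cocycle $\gamma\bar\theta$ in $H^1(S,\cO_S)^{\oplus2}$ is killed by a power of $t$. By \ref{good model} this class is zero. Thus it is also zero on the normalisation $\Gamma$ of any component of $S_0$.

By \eqref{limit curve}, the divisors of $\bar u$ and $\bar x$ on $\Gamma$ are the pullbacks of $\frac1m\dv P_\sigma$ and $\frac12\dv h+\frac1{2m}\dv P_\sigma$ respectively. Hence the divisor of $\bar\theta$ is the pullback of $\Theta_\sigma$. Applying \ref{residue lemma} to both components of $\gamma$, we see that $\langle\gamma,G\rangle=0$ for all $G\in H^0(\cO(n-2))$ with $\dv G\geq\lfloor\Theta_\sigma\rfloor$. This contradicts \ref{test form}.
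\end{proof}

\subsection{Formal Functions}

\begin{thm}\label{no functions}
With $X$ as in \ref{def X}, $H^0(\widehat X,\cO_{\widehat X})=\CC$.
\end{thm}
\begin{proof}
Suppose that $g$ is a non-constant formal function. After subtracting its value on $C$, there is $\nu\geq 1$ such that $g$ lies in $\cF^\nu$ but not in $\cF^{\nu+1}$. By \ref{graded}, $\nu=2mk$ for some $k\geq 1$, and the image of $g$ in $\cF^\nu/\cF^{\nu+1}$ is a non-zero polynomial $\Phi\in\CC[s]_k$. Consider the functions
\[
g_0:=g-\Phi(s)\quad\text{over }U_0,\qquad g_1:=g-\Phi(s')\quad\text{over }U_1,
\]
both of which lie in $\cF^{\nu+1}$. By \eqref{gluing} and Taylor's formula,
\begin{equation}\label{taylor}
g_0-g_1=\Phi(s')-\Phi(s)\equiv\big(\nabla\Phi(s)\cdot\gamma\big)\,\theta\mod\cF^{\nu+2m},
\end{equation}
where the right hand side has weight $\nu+2m-1$. So $g_0$ and $g_1$ glue to a global section of $\cF^{\nu+1}/\cF^{\nu+2m-1}$. This sheaf has no non-zero sections by \ref{graded}, and so in fact $g_0$ and $g_1$ both lie in $\cF^{\nu+2m-1}$.

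Again by \ref{graded}, multiplication by $xu^{m-1}$ identifies
\[
\cO_C(-a-m+1)\otimes\CC[s]_k\cong\cF^{\nu+2m-1}/\cF^{\nu+2m},
\]
and $\theta=P_s\,xu^{m-1}$ in the associated graded algebra. Thus \eqref{taylor} says that $(\nabla\Phi(s)\cdot\gamma)P_s$ is a coboundary with values in $\cO_C(-a-m+1)\otimes\CC[s]_k$. Since $a+m-3\geq 1$, we may pair it as in \ref{pairing} with each of the polynomials $z$ and $1-z$. By \eqref{residues}, this gives
\[
P_s(1)\,\big(\nabla\Phi(s)\cdot v(1)\big)=0\quad\text{and}\quad P_s(0)\,\big(\nabla\Phi(s)\cdot v(0)\big)=0
\]
in $\CC[s_1,s_2]$. The linear forms $P_s(0)$ and $P_s(1)$ are non-zero, and $v(0),v(1)$ is a basis, so $\nabla\Phi=0$. This is impossible, since $\Phi$ is non-zero and homogeneous of positive degree.
\end{proof}

\begin{cor}\label{main projective}
If $a\geq1$, $b>2a$ and $b\geq a+3$, then there is an $(a,-b)$-curve $C$ in a smooth projective rational $3$-fold, both defined over $\QQ$, such that no multiple of $C$ moves, and all formal functions along $C$ are constant. In particular, $C$ does not contract.
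\end{cor}
\begin{proof}
Both properties depend only on a neighbourhood of $C$, so the first statement follows from \ref{normal bundle}, \ref{no moving} and \ref{no functions}. A contraction would provide non-constant holomorphic functions near $C$, by pullback, and these remain non-constant on $\widehat X$.
\end{proof}

\section{The Remaining Normal Bundles}\label{sec remaining}

It remains to treat $a+3\leq b\leq 2a$. Here failure to contract is automatic, and the task is to prevent all multiples from moving. We use infinitely many parameters in the gluing, and exclude the curves of each degree in turn.

\subsection{General Affine Bundles}

\begin{setup}\label{setup analytic}
Fix $a\geq1$ and $b\geq a+3$, and let $Y:=\Tot\cO(a)$, with fibre coordinate $x$. In this section we use the cover of $\PP^1$ by $\{z\neq\infty\}$ and $\{z\neq0\}$, and identify $H^1(\cO(-d))$ with the span of $z^{-1},\hdots,z^{-d+1}$, normed by the sum of the absolute values of the coefficients. Let $\cB$ be the Banach space of series
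\[
\xi=\sum_{j\geq2}\xi_j(z)x^j,\qquad\xi_j\in H^1(\cO(-b-aj)),\qquad\sum_j j!\,\|\xi_j\|<\infty.
\]
Each $\xi\in\cB$ is holomorphic on $\CC^*\times\CC$, so defines a class in $H^1(Y,\cO(-b))$. Let $X_\xi\to Y$ be the corresponding affine bundle, whose two fibre coordinates are related by $y'=y+\xi$. Since $\xi$ is divisible by $x^2$, the locus $C$ where $x$ and these coordinates vanish is an $(a,-b)$-curve.
\end{setup}

\begin{prop}\label{baire}
For all $\xi$ outside a meagre subset of $\cB$, the only irreducible compact curve in $X_\xi$ is $C$.
\end{prop}
\begin{proof}
Suppose that $\Gamma'\neq C$ is such a curve. Its image $\Gamma\subset Y$ is a compact curve. It is not the zero section, since the preimage of the zero section is $\Tot\cO(-b)$, whose only compact curve is $C$. The class of $\xi$ vanishes on $X_\xi$, hence on the normalisation of $\Gamma'$. By taking the trace, it vanishes in $H^1(\widetilde\Gamma,\cO(-b))$, where $\widetilde\Gamma$ is the normalisation of $\Gamma$.

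If $\Gamma$ has degree $d$ over $\PP^1$, then it is given by an equation $x^d+f_1x^{d-1}+\dots+f_d=0$ with $f_i\in H^0(\cO(ia))$. By generic smoothness and noetherian induction, the reduced irreducible curves of degree $d$, other than the zero section, are parametrised by finitely many smooth locally closed subvarieties $T$ of the space of such equations, over each of which the normalisations form a smooth family of some genus $g$. There are countably many $T$ in total, so it suffices to treat one of them.

We first recall Zariski's bound \cite{Zariski} on $\dim T$. The Jacobian of the map from the family of normalisations to $Y$ associates, to each tangent vector of $T$ at $\Gamma$, a section of $\omega_{\widetilde\Gamma}\otimes\omega_Y^{-1}$. This assignment is injective at a general point of $T$. Otherwise there would be a local non-vanishing vector field in its kernel, and along its integral curves $\Gamma$ would be constant. Since $\omega_Y^{-1}=\cO(a+2)$, Riemann--Roch gives
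\[
\dim T\leq(a+2)d+g-1.
\]
On the other hand, the spaces $H^1(\widetilde\Gamma,\cO(-b))$ form a vector bundle $\cH$ on $T$, whose rank $bd+g-1$ is strictly greater than this.

Restriction sends each $\xi\in\cB$ to a holomorphic section $\sigma_\xi$ of $\cH$, linearly and continuously in $\xi$. Let $\cB_d\subset\cB$ be the finite dimensional subspace where $\xi_j=0$ for $j>d+1$. As $x^2,\hdots,x^{d+1}$ is a basis of the function field of $\Gamma$ over $\CC(z)$, these monomials give a map from $\bigoplus_{j=2}^{d+1}\cO(-b-aj)$ to the pushforward of $\cO_{\widetilde\Gamma}(-b)$ with torsion cokernel. This map is surjective on $H^1$, and so $\cB_d$ generates $\cH$.

It follows that, for any fixed $\xi$, the pairs $(\eta,\Gamma)\in\cB_d\times T$ with $\sigma_{\xi+\eta}(\Gamma)=0$ form a manifold of dimension less than $\dim\cB_d$. Its image in $\cB_d$ has measure zero. Hence for each compact $K\subset T$, the closed set of those $\xi$ for which $\sigma_\xi$ has a zero in $K$ has empty interior. Since $T$ is a countable union of compact sets, the result follows.
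\end{proof}

\subsection{The Classification}
The failure of contractibility in the next result is an instance of Nakayama's inequality \cite{Nakayama}. We include a direct argument for the case that we need.

\begin{thm}\label{main analytic}
If $a+3\leq b\leq 2a$, then there is a complex $3$-fold whose only irreducible compact curve is an $(a,-b)$-curve which does not contract.
\end{thm}
\begin{proof}
On $X_\xi$, give $x$ weight $1$ and give $y,y'$ weight $2$, and let $\cF^\nu$ be the ideal generated by the monomials of weight at least $\nu$. Then $\cE:=\cF^2/\cF^3$ is spanned by $x^2$ and $y$, and is the extension
\[
0\to\cO(-2a)\to\cE\to\cO(b)\to0
\]
with class $\pm\xi_2$. The other graded pieces are $\cF^{2k}/\cF^{2k+1}=\Sym^k\cE$ and $\cF^{2k+1}/\cF^{2k+2}=(\Sym^k\cE)(-a)$.

Write $b-2a=e_1+e_2$ with $|e_1-e_2|\leq 1$, so that $e_1,e_2\leq 0$. The bundle $\cO(e_1)\oplus\cO(e_2)$ surjects onto $\cO(b)$, with kernel $\cO(-2a)$, and it is rigid. Hence it is isomorphic to $\cE$ for all $\xi$ in a non-empty open subset of $\cB$. By Baire's theorem we can choose $\xi$ in this subset which also satisfies \ref{baire}. For this $\xi$, $h^0(\cF^\nu/\cF^{\nu+1})\leq\nu+1$ for all $\nu$.

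Suppose that $C$ contracts. The ring $(R,\m)$ of germs of functions along $C$ is then the local ring of a normal $3$-dimensional singularity. By the above, the ideals $\mathfrak a_\nu\subset R$ of functions lying in $\cF^\nu$ have colength $O(\nu^2)$. Choose $e$ such that $\cI^e\subseteq\m\cO_{X_\xi}$ near $C$. Then $\cF^{2e\nu}\subseteq\m^\nu\cO_{X_\xi}$, so by the valuative criterion $\mathfrak a_{2e\nu}$ lies in the integral closure of $\m^\nu$. By Rees' theorem \cite[9.1.2]{HS}, this integral closure lies in $\m^{\nu-\nu_0}$ for some constant $\nu_0$. Hence the colength of $\mathfrak a_{2e\nu}$ grows at least like $\nu^3$, which is a contradiction.
\end{proof}

\begin{cor}\label{classification}
Let $a\geq -b$. Every $(a,-b)$-curve in a smooth complex $3$-fold either contracts or has a multiple which moves, if and only if $a\leq 0$ or $b\leq a+2$.
\end{cor}
\begin{proof}
One direction is \ref{positive}. If $a\geq 1$ and $b\geq a+3$, then a counterexample is given by \ref{main projective} when $b>2a$, and by \ref{main analytic} when $b\leq 2a$.
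\end{proof}

\section{Examples}\label{sec examples}

We finish by writing out the two normal bundles in \ref{setup} for which $K_X\cdot C=1$, and then indicate the limits of the construction.

\subsection{Curves of Canonical Degree One}

\begin{example}[A $(1,-4)$-curve]
Here $a=1$ and $m=3$. Take $p_1=z$, $p_2=z^3+2$ and $h=z-2$. Up to scalar, the members of the pencil with a repeated zero are $p_1$, and $p_2+\lambda p_1$ with $\lambda^3=-27$. Each of these has two distinct zeros in $\PP^1$. The member vanishing at $z=2$ has $\lambda=-5$, and $\psi(0)=(0:2)$ differs from $\psi(1)=(1:3)$, so the conditions of \ref{setup} hold. The chart \eqref{chart0} is
\[
u^3=zs_1+(z^3+2)s_2,\qquad x^2=(z-2)u+z(z-1)s_2+zxu^5.
\]
\end{example}

\begin{example}[A $(2,-5)$-curve]
Here $a=2$ and $m=2$. Take $p_1=1$, $p_2=z^2$ and $h=z^3-2$. The squares of the zeros of $h$ are distinct and non-zero, so again \ref{setup} holds. After eliminating $s_1$, the chart \eqref{chart0} is the hypersurface
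\[
x^2=(z^3-2)u+z(z-1)s_2+xu^3.
\]
\end{example}

\subsection{Limits of the Construction}

\begin{example}[Removing the twist]
Delete the terms involving $\theta$ from \eqref{chart0} and \eqref{gluing}. The resulting $3$-fold is finite and flat of degree $2m$ over $\PP^1\times\Aff^2$, and its fibre over $s=0$ is supported on $C$. Thus $2mC$ moves in a two-parameter family. Since $\theta\in\cI^{2m}$, this $3$-fold agrees with $X$ modulo $\cI^{2m}$.
\end{example}

\begin{remark}
The equations in \S\ref{sec construction} also make sense for $a=1$ and $m=2$, where they give a $(1,-3)$-curve. In that case $n-2=m$, and \ref{test form} fails at the three points $(s_1:s_2)$ for which $hP_s$ has a repeated zero. The corresponding curves \eqref{limit curve} have rational components, whose normalisations carry no obstruction. This is consistent with \cite{Jimenez}.
\end{remark}

\begin{remark}
There are similar examples in every dimension $d>3$. With $X$ as in \ref{def X}, consider $C$ inside the total space of $\cO(-1)^{\oplus(d-3)}$ over $X$. By \ref{no moving}, any moving multiple would lie over $C$, and hence in a negative vector bundle on $\PP^1$, which is impossible. A contraction would restrict to give non-constant functions on $\widehat X$, contradicting \ref{no functions}.
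\end{remark}

\end{document}
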